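\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{{\bf R}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}

\title{Nonlinear Schr\"odinger equations with non-radial\\
data of critical regularity below $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider pure-power nonlinear Schr\"odinger equations in dimensions
$n\geq3$ with data in Sobolev spaces of negative order.
For the defocusing equation with power slightly below the pseudoconformal
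power, we prove that every datum of critical regularity has a global
solution that is bounded uniformly in time. No symmetry, angular regularity or
smallness is assumed. The $L^2$ flow is continuous in the critical topology
and extends continuously to a dense $G_\delta$ set of data.
For every $L^2$-subcritical power and either sign, global existence and
continuity hold in a range of negative Sobolev exponents.
An example shows that the critical theorem requires a restriction on the power
which is absent in the radial theory. The proof combines interaction Morawetz
estimates with a space-time estimate for linear waves on sparse sets.

{\it {\rm 2020} Mathematics Subject Classification Numbers.} 35Q55, 35B45.
\end{abstract}

\section{Introduction and results}

Let $n\geq3$, $1<p<1+4/n$ and $\lambda=\pm1$. Our subject is the equation
\[
i\partial_tu+\Delta u=\lambda|u|^{p-1}u,\quad t\in\R,\ x\in\R^n,\tag{1.1}
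\]
with initial data $u(0)=\varphi$. Its scaling preserves the norm of
$\dot H^{-s_0}$, where
\[
s_0=\frac{2}{p-1}-\frac n2>0.\tag{1.2}
\]
The critical theory of Cazenave and Weissler \cite{CW} concerns the
complementary range $p\geq1+4/n$. In the present range Tsutsumi \cite{Ts}
constructed a global flow on $L^2$, which we denote by $S(t)$.
Below $L^2$, Galilean invariance destroys the uniform continuity of the flow
(Kenig, Ponce and Vega \cite{KPV}; Christ, Colliander and Tao \cite{CCT1}),
and the contraction method is not available.

Hidano \cite{H} showed that radial symmetry removes this obstruction. For
$1+4/(n+1)<p<1+4/n$ he obtained a unique global solution for small radial data
in $\dot H^{-s_0}$. Fang and Wang \cite{FW} replaced symmetry by angular
regularity; see also \cite{GW}, \cite{CHO}. For large radial data and suitable
$n$ and $p$, Killip, Masaki, Murphy and Visan \cite{KMMV} proved global
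existence and scattering in the defocusing case, assuming that the critical
norm stays bounded. Beceanu, Deng, Soffer and Wu \cite{BDSW} proved global
existence for compactly supported radial data.

Here we treat general data. Put
$\|\varphi\|_{s,\Lambda}=\|(\Lambda^2-\Delta)^{-s/2}\varphi\|_{L^2}$. This is
the $\dot H^{-s}$ norm if $\Lambda=0$ and the $H^{-s}$ norm if $\Lambda=1$.

\begin{stmt}{Theorem 1.1}
Suppose $n\geq3$ and $\lambda=1$. There exists $p_n<1+4/n$ such that the
following hold for $p_n<p<1+4/n$ and $s=s_0$.

{\rm(i)} There are $\delta,C>0$ such that, if $\Lambda\geq0$,
$\varphi\in L^2$ and $\|\varphi\|_{s_0,\Lambda}\leq\delta$, then
\[
\sup_{t\in\R}\|S(t)\varphi\|_{s_0,\Lambda}\leq C\|\varphi\|_{s_0,\Lambda}.\tag{1.3}
\]

{\rm(ii)} For every $\varphi\in H^{-s}$, equation $(1.1)$ has a distribution
solution
\[
u\in C(\R;H^{-s})\cap L^p_{\rm loc}(\R^{1+n}),\qquad u(0)=\varphi.
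\]
More precisely, whenever $\varphi^j\in L^2$ and $\varphi^j\to\varphi$ in
$H^{-s}$, a subsequence of $S(t)\varphi^j$ converges to such a solution in
$L^p_{\rm loc}$, and weakly in $H^{-s}$ for each $t$.

{\rm(iii)} There is a dense $G_\delta$ subset ${\mathcal G}$ of $H^{-s}$,
containing $L^2$, to which $\varphi\mapsto S(\cdot)\varphi$ extends
continuously, from the $H^{-s}$ topology into $C([-T,T];H^{-s})$ for every $T$.
\end{stmt}

The limits in (ii) inherit (1.3). Since $\|\varphi\|_{s_0,\Lambda}\to0$ as
$\Lambda\to\infty$, they are bounded in $H^{-s_0}$ for all time, whatever the
size of the data. The case $\Lambda=0$ is Hidano's bound on the critical norm,
without radial symmetry. Above the critical regularity we can treat all powers
and both signs.

\begin{stmt}{Theorem 1.2}
Suppose $n\geq3$, $1<p<1+4/n$ and $\lambda=\pm1$. There exists
$s_1=s_1(n,p)>0$ such that assertions {\rm(ii)} and {\rm(iii)} hold for
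$0<s<s_1$. Moreover, for $\varphi\in L^2$ the quantity
$\sup_{|t|\leq T}\|S(t)\varphi\|_{H^{-s}}$ is bounded in terms of $T$ and
$\|\varphi\|_{H^{-s}}$.
\end{stmt}

Some restriction on $p$ in Theorem 1.1, and on $s$ in Theorem 1.2, is necessary.

\begin{stmt}{Theorem 1.3}
Suppose $n\geq3$, $1<p<1+4/n$, $\lambda=\pm1$ and $s>(p-1)/(2p)$. There exist
$t_0>0$ and Schwartz functions $\varphi^j$ such that $\|\varphi^j\|_{s,0}\to0$
and $\inf_j\|S(t_0)\varphi^j\|_{H^{-s}}>0$.
\end{stmt}

As $p$ decreases to $1+4/(n+1)$, $s_0$ tends to $1/2$. Hence (i) and (iii) are
false in part of Hidano's range in every dimension; for $n=3$ they fail when
$2<p<(9+\sqrt{65})/8$. Our $p_n$ is very close to $1+4/n$, and we do not know
the optimal $p_n$ or $s_1$. We claim neither scattering nor uniqueness of the
limit in (ii) for data outside ${\mathcal G}$.

The main difficulty is that a Galilean boost makes any $L^2$ datum small in
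$H^{-s}$. Small solutions are therefore not close to free ones, even at high
frequency. However, the nonlinear term only rotates the phase of a plane wave.
We show that the transfer of mass between frequencies is quadratic in the local
distance from a plane wave. At each amplitude we then estimate this distance in
three regions. Near a concentration of mass, the interaction Morawetz estimate
suffices. At intermediate distances the solution is almost linear and the level
set is sparse, so that bilinear restriction theory gives a gain. Very far from
all concentrations, dispersion reduces the problem to a single global linear wave.

As far as we know, existence and a priori bounds for arbitrary data in a
negative Sobolev space were previously available only for cubic equations on
the line. For the cubic equation they are due to Christ, Colliander and Tao
\cite{CCT2} and Koch and Tataru \cite{KoT}, and Harrop-Griffiths, Killip and
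Visan \cite{HKV} proved well-posedness by complete integrability.
The closest work in method is that of Ifrim and Tataru \cite{IT} and Ifrim,
Martinez and Tataru \cite{IMT} on non-integrable cubic flows on the line.
Like them, we propagate frequency-localized mass and interaction Morawetz
bounds together. Interaction Morawetz estimates and their frequency
localization come from \cite{CKSTT1}, \cite{CKSTT2}.

In Section 2 we prove the linear estimate. Section 3 contains pointwise bounds
for the nonlinear term, and Section 4 the main space-time estimate. The three
theorems are proved in Sections 5, 6 and 7.

\medskip
\noindent{\it Notation.} We put $\nu=p-1$, $f(u)=|u|^\nu u$, $r=2n/(n-2)$ and
$D=-i\nabla$. Note that $n\nu/2=2-\nu s_0$. The letters $N,K,L,\ell,\mu$ denote
powers of $2$. Fix a smooth radial $\chi$ with $0\leq\chi\leq1$, equal to $1$
for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Put $P_N=\chi(D/N)$ and
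$u_N=P_Nu$; thus $u_N$ contains {\it all} frequencies up to $N$.
For a cube or interval $Q$, $mQ$ is its concentric dilate. For
$E\subset\R^{1+n}$, $E(t)$ is its slice at time $t$. Unless otherwise stated,
implicit constants and small constants $c>0$ depend only on $n$ and $p$.

\section{Space-time $L^2$ estimates on sparse sets}

We use the Strichartz estimates \cite{KT}. If $(i\partial_t+\Delta)v=g$, then
$\|v\|_{L^qL^\varrho}\ls\|v(t_0)\|_2+\|g\|_{L^{\tilde q'}L^{\tilde\varrho'}}$
whenever both pairs satisfy $2/q+n/\varrho=n/2$ and $q\geq2$.
Let $U(t)=e^{it\Delta}P_2$. Its kernel ${\mathcal K}$ satisfies, for every $M$,
\[
|{\mathcal K}|+|\nabla{\mathcal K}|\ls(1+|t|+|x|)^{-n/2},\qquad
|{\mathcal K}|+|\nabla{\mathcal K}|\ls_M\la x\ra^{-M}\quad(|x|\geq10|t|).\tag{2.1}
\]
We also use Tao's bilinear theorem \cite{T1}. If $\hat\varphi$ and $\hat\psi$
are supported in cubes of side $\mu$ at distance comparable to $\mu$, then
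\[
\|e^{it\Delta}\varphi\;e^{it\Delta}\psi\|_{L^q(\R^{1+n})}
\ls_q\mu^{n-(n+2)/q}\|\varphi\|_2\|\psi\|_2,\qquad q>\frac{n+3}{n+1}.\tag{2.2}
\]
The following result is akin to the refined Strichartz inequalities of \cite{BV}.

\begin{stmt}{Theorem 2.1}
There exists $c_1=c_1(n)\in(0,1/20]$ with the following property. Let $L\geq2$
be a real number and suppose that, for all $t$ and $x$,
\[
|E(t)|\ls L^n,\qquad|E(t)\cap B(x,L)|\ls L^{n-1/10},\qquad|E|\ls L^{n+4}.\tag{2.3}
\]
Then $v(t)=U(t-t_0)\varphi-i\int_{t_0}^tU(t-\tau)g(\tau)d\tau$ satisfies
\[
\|v\|_{L^2(E)}+\|\nabla v\|_{L^2(E)}
\ls L^{1-c_1}\bigl(\|\varphi\|_2+\|g\|_{L^2L^{r'}+L^1L^2}\bigr).\tag{2.4}
\]
\end{stmt}

\begin{pf}
First let $v=e^{it\Delta}\varphi$ with $\|\varphi\|_2=1$. After parabolic
rescaling by $L$ we have $|E(t)|\ls1$ and $|E(t)\cap B(x,1)|\ls L^{-1/10}$.
Let $E_I$ be the part of $E$ over a time interval $I$ of length $T_0\geq1$.
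For a dyadic cube $Q$ in frequency space, let $v^Q$ be the corresponding part
of $v$. We use the Whitney decomposition of \cite{TVV}, stopped at a scale
$\mu_0\geq1$. It writes $v^2$ as a sum of products $v^Qv^{Q'}$ of two kinds,
each cube having boundedly many partners.

In the first kind, $Q$ and $Q'$ have side $\mu\geq\mu_0$ and are not adjacent,
but have adjacent parents. Apply H\"older's inequality and (2.2) with a fixed
$q<(n+2)/n$. These products contribute $O(T_0\mu_0^{-c})$ to
$\iint_{E_I}|v|^2$. In the second kind, $Q$ and $Q'$ have side $\mu_0$ and are
equal or adjacent. By Bernstein's inequality, the sum over unit spatial cubes of
$\sup|v^Q(t)|^2$ is $O(\mu_0^n\|v^Q(t)\|_2^2)$. These products therefore
contribute $O(T_0\mu_0^nL^{-1/10})$.

Now partition $\R$ into such intervals and use the $TT^*$ argument. For
intervals that are not neighbours we use
$\|1_{E(t)}e^{i(t-t')\Delta}1_{E(t')}\|_{L^2\to L^2}\ls|t-t'|^{-n/2}$. We get
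\[
\|v\|_{L^2(E)}^2\ls T_0\bigl(\mu_0^{-c}+\mu_0^nL^{-1/10}\bigr)+T_0^{-1/2}.
\]
Choose $\mu_0$, and then $T_0$, to be small positive powers of $L$. In the
original variables this gives
$\|e^{it\Delta}\varphi\|_{L^2(E)}\ls L^{1-c}\|\varphi\|_2$ with $c=c(n)$.

Since $\|U(t)\varphi\|_\infty\ls\|\varphi\|_2$, the same bound holds for
$\|U(t)\varphi\|_{L^q(E)}$ with $q>2$. The Christ--Kiselev lemma \cite{CK}
allows one to restrict to $\tau<t$ an integral operator bounded from $L^2_t$ or
$L^1_t$ to $L^q_t$. Together with the dual Strichartz estimate, it gives the
corresponding $L^q(E)$ bound for the Duhamel term. Returning to $L^2(E)$ costs
$|E|^{1/2-1/q}$, which is $O(L^{c/2})$ for $q$ close to $2$. The gradient is
treated in the same way.
\end{pf}

\section{Pointwise estimates of the nonlinear term}

In this section and the next, $u$ is a solution with $H^1$ data. Fix $k=100n$.
Let $w=C\la x\ra^{-2k}$ with $\int w=1$, and let $\tilde w=\la x\ra^{-k}$.
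Write $w_N=N^nw(N\cdot)$ and $\tilde w_N=N^n\tilde w(N\cdot)$. Define
\[
a_N=(w_N*|u_N|^2)^{1/2},\quad
b_{N,\xi}=N^{-1}\bigl(\tilde w_N*|(\nabla-i\xi)u_N|^2\bigr)^{1/2},\quad
b_N=\min_{\xi\in\R^n}b_{N,\xi}.
\]
Thus $a_N$ is the local amplitude of $u_N$, and $b_N$ measures its local
distance from a plane wave. We have $\|a_N\|_2=\|u_N\|_2$ and
$\|a_N\|_\infty\ls N^{n/2}\|u_N\|_2$. Also $a_N>0$ everywhere unless
$u_N(t)=0$. The next lemma is stated for $N=1$ and will be used at all scales.

\begin{stmt}{Lemma 3.1}
Write $a=a_1(x)$, $b_\xi=b_{1,\xi}(x)$ and $b=b_1(x)$. Let $m$ be $1$ or a
fixed Schwartz function. Then, uniformly in $x,y,x_0,\xi,\xi'$,
\begin{gather*}
|m(D)u_1(x+y)|\ls\la y\ra^ka,\tag{3.1}\\
|m(D)u_1(x+y)-m(\xi)e^{i\xi\cdot y}u_1(x)|\ls\la y\ra^{k/2+1}b_\xi,\tag{3.2}\\
\bigl|a-|u_1(x)|\bigr|+|\nabla a|\ls b,\qquad|\xi-\xi'|a\ls b_\xi+b_{\xi'},\tag{3.3}\\
\bigl||u_1(x+y)|^\nu-a^\nu\bigr|\ls\la y\ra^{3k}a^{\nu-1}b,\tag{3.4}\\
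\int a^{\nu+2}\bigl(|x-x_0|^{-2}+a^{4/n}\bigr)dx
\ls\bigl(1+\|u_1\|_2^{4/n}\bigr)\int a^\nu b^2dx.\tag{3.5}
\end{gather*}
\end{stmt}

\begin{pf}
If $g=P_2g$, the Schwarz inequality gives
$|g(x+y)|^2\ls\la y\ra^M(\la\cdot\ra^{-M}*|g|^2)(x)$. Apply this to $u_1$ with
$M=2k$ and to $(\nabla-i\xi)u_1$ with $M=k$, and integrate the gradient of
$e^{-i\xi\cdot y}u_1(x+y)$ along a segment. This proves (3.1) and (3.2) for
$m=1$. Convolution gives the general case.

Taking the $L^2(w\,dy)$ norm in (3.2) bounds $a-|u_1|$. The rest of (3.3)
follows from $a\nabla a=w*\re(\bar u_1(\nabla-i\xi)u_1)$ and the triangle
inequality. We obtain (3.4) from (3.1)--(3.3) and the elementary inequality
\[
|\tau_1^\nu-\tau_2^\nu|\,\tau_2\ls\max(\tau_1,\tau_2)^\nu|\tau_1-\tau_2|
\qquad(\tau_1,\tau_2\geq0).\tag{3.6}
\]
Finally, (3.5) follows from the Hardy and Sobolev inequalities applied to
$a^{1+\nu/2}$.
\end{pf}

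Next we isolate the contribution of high frequencies. Put
\[
h_K=|u_{2K}-u_K|,\qquad H_K=\sum_{4\leq K'\leq2K}h_{K'}.
\]
Then $|u_{K_1}-u_{K_2}|\leq H_K$ whenever $4\leq K_1,K_2\leq4K$.

\begin{stmt}{Lemma 3.2}
Let $K\geq16$, $A=a_{4K}$ and $B=b_{4K}$. There are a function $G_K$ and a
real function $\sigma_K$ such that $f(u_{2K})-f(u_K)-G_K$ has Fourier support
in $\{|\xi|\geq3\}$ and
\[
|G_K|\ls A^\nu B,\qquad|\sigma_K|\ls A^{\nu-1}B,\qquad
|G_K-\sigma_Ku_{16}|\ls A^{\nu-1}BH_K.\tag{3.7}
\]
\end{stmt}

\begin{pf}
With $P'=1-P_{K/32}$, set
\[
G_K=(|u_{2K}|^\nu-|u_K|^\nu)u_{K/4}+(P'|u_{2K}|^\nu)(u_{2K}-u_{K/4})
-(P'|u_K|^\nu)(u_K-u_{K/4}).
\]
The terms removed from $f(u_{2K})-f(u_K)$ have frequencies at least
$K/4-K/16\geq3$. Fix $x$, let $\xi$ attain the minimum $B(x)$, and use
Lemma 3.1 at scale $4K$. Let $c>0$ be small.

If $B\geq cA$, the three real coefficients in $G_K$ are $O(A^\nu)$, and hence
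$O(A^{\nu-1}B)$. The same bound holds if $B<cA$ and $|\xi|\leq K$, because then
$|u_K(x+y)|$ and $|u_{2K}(x+y)|$ both equal $A+O(\la Ky\ra^kB)$. In these two
cases we take $\sigma_K=|u_{2K}|^\nu-|u_K|^\nu$.

If $B<cA$ and $|\xi|>K$, then $|u_{K/4}|\ls B$ and $|u_{4K}|\geq A/2$, so
$H_K\gs A$. We take $\sigma_K=0$, and it suffices to show $|G_K|\ls A^\nu B$.
This is clear for the terms containing $u_{K/4}$. For $K'=K$ and $K'=2K$, (3.2)
gives $\bigl||u_{K'}(x+y)|-|u_{K'}(x)|\bigr|\ls\la Ky\ra^kB$. Then (3.6) yields
$|(P'|u_{K'}|^\nu)u_{K'}|\ls A^\nu B$.
\end{pf}

\begin{stmt}{Corollary 3.3}
With the real potential $V=a_{16}^\nu$ we have
\[
(i\partial_t+\Delta)u_1=\lambda Vu_1+\E_0,\qquad
(i\partial_t+\Delta)\nabla u_1=\lambda V\nabla u_1+\E_1,\tag{3.8}
\]
where $\E=(\E_0,\E_1)$ satisfies
\[
|\E|\ls a_{16}^\nu b_{16}+\sum_{K\geq64}w*(a_K^\nu b_K).\tag{3.9}
\]
\end{stmt}

\begin{pf}
Since $f(u_K)\to f(u)$ in $L^{(p+1)/p}$, we have
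$P_1f(u)=P_1f(u_{16})+\sum_{K\geq16}P_1G_K$. Apply (3.7) to the sum. Apply
(3.1) and (3.4) to
\[
P_1f(u_{16})(x)-V(x)u_1(x)
=\int\check\chi(y)\bigl(|u_{16}(x-y)|^\nu-V(x)\bigr)u_{16}(x-y)dy.
\]
For $\E_1$, replace $\check\chi$ by $\nabla\check\chi$.
\end{pf}

We end this section with the balance laws for $u_1$. Put $\rho=|u_1|^2$,
$j=\im(\bar u_1\nabla u_1)$ and $e=\re(\nabla u_1\otimes\nabla\bar u_1)$. Then
\[
\partial_t\rho+2\operatorname{div}j=F_0,\qquad
\partial_tj+2\operatorname{div}e-\tfrac12\nabla\Delta\rho=F,\tag{3.10}
\]
where $F_0=2\im(\bar u_1g)$, $F=\re(\bar g\nabla u_1-\bar u_1\nabla g)$ and
$g=\lambda P_1f(u)$. For a real function $\psi_0$ and a real vector field $\psi$,
\[
\int(\psi_0F_0+\psi\cdot F)=2\lambda\im\int f(u)\overline{\Psi u},\qquad
\Psi=P_1\Bigl(\psi_0+\frac{\psi\cdot D+D\cdot\psi}2\Bigr)P_1.\tag{3.11}
\]
Let $\Theta(x)=(\ell^2+|x|^2)^{1/2}$. It satisfies
$0\leq\nabla^2\Theta\leq\Theta^{-1}$ and, since $n\geq3$, $\Delta^2\Theta\leq0$.
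Thus (3.10) gives the interaction Morawetz inequality
\[
\begin{split}
\frac d{dt}\iint\nabla\Theta(x-y)\cdot j(x)\rho(y)\geq{}&{\mathcal M}(t)\\
&+\iint\nabla\Theta(x-y)\cdot\bigl(F(x)\rho(y)-F_0(x)j(y)\bigr).
\end{split}\tag{3.12}
\]
Here ${\mathcal M}=\iint\nabla^2\Theta(x-y):\Sigma(x,y)\,dxdy$ and
\[
\Sigma=\rho(y)e(x)+\rho(x)e(y)-j(x)\otimes j(y)-j(y)\otimes j(x).
\]
Put $\zeta=j/\rho$, with $\zeta=0$ where $\rho=0$. Then
$\Sigma\geq\omega\otimes\omega$ for
$\omega=|u_1(x)||u_1(y)|(\zeta(x)-\zeta(y))$. In particular $\Sigma\geq0$.
Integrating its trace over $21Q\times21Q$, where $Q$ ranges over the dyadic
cubes of side $\ell$, we find
\[
\sum_Q\Bigl(\int_{21Q}|u_1|^2\Bigr)\min_\xi\int_{21Q}|(\nabla-i\xi)u_1|^2
\ls\ell{\mathcal M}(t).\tag{3.13}
\]
The minimizer is $\xi=\int_{21Q}j\big/\int_{21Q}\rho$, so that
$|\xi|\leq\|\nabla u_1\|_2(\int_{21Q}\rho)^{-1/2}$. The one-particle version of
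(3.12) is
\[
\frac d{dt}\int\nabla\Theta(x-x_0)\cdot j
\geq2\int\nabla^2\Theta(x-x_0):e+\int\nabla\Theta(x-x_0)\cdot F.\tag{3.14}
\]

\section{Weighted space-time estimates}

In this section $\lambda=1$, and all time integrals are taken over $[0,T]$.
No constant depends on $T$. Put $c_0=c_1/2$, $\kappa=c_0/(3n)$ and
$\gamma=c_0/20$. Let $J$ be the least integer with $(J-1)c_1/(8n)\geq n+3$.
We define $p_n$ by the requirement
\[
0<s_0<\frac{c_1}{64n(2n+3)^{J+1}}.\tag{4.1}
\]
It implies $\nu\geq3/n$ and $s_0\leq\gamma/4$. The exponents $q=\nu+\kappa$
and $\alpha=2\kappa/\nu$ then satisfy $4/n\leq q\leq2$ and
$3\gamma\leq\alpha\leq2c_0/9$.

For $L\geq1$ let $\ell_0$ be the largest power of $2$ not exceeding $L^{9/5}$,
and let ${\mathcal D}_L$ be the family of dyadic cubes of side $\ell_0$. Put
\[
E_L=\{(t,x):0\leq t\leq T,\ a_1(t,x)>L^{-n/2}\},\qquad
W_L=\sum_{L^{-7/4}\leq\mu\leq1}\tilde w_\mu,
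\]
and define
\[
Y(u)=\sup_{L\geq1}L^{c_0-2}\int_0^T\sum_{Q\in{\mathcal D}_L}\min_\xi
\int_{E_L(t)\cap3Q}W_L*|(\nabla-i\xi)u_1|^2\,dx\,dt.\tag{4.2}
\]
In particular $\iint_{E_L}b_1^2\leq L^{2-c_0}Y(u)$. With the rescaled solution
$u^{(N)}(t,x)=N^{-2/\nu}u(t/N^2,x/N)$, put
\[
X_N=\|u_N\|_{L^\infty L^2}^2+N^{2s_0}Y(u^{(N)}),\qquad
\X=\sup_{K\geq1}K^{-\gamma}X_K.
\]
Then $X_N(u)=N^{2s_0}X_1(u^{(N)})$. Throughout the section we assume that
\[
X_N\leq\e^2N^{2s_0}\quad\text{for all }N\geq1,\tag{4.3}
\]
where $\e$ is sufficiently small. Thus $\X\leq\e^2$, and $E_L$ is empty unless
$L\gs\e^{-2/n}$. The hypothesis passes to $u^{(N)}$ for $N\geq1$, so every
estimate may be rescaled to higher frequencies. Our goal is the following.

\begin{stmt}{Theorem 4.1}
Under $(4.1)$ and $(4.3)$ we have $X_1\leq\|\varphi_1\|_2^2+C\e^c\X$.
\end{stmt}

We first draw some consequences of the definitions.

\begin{stmt}{Lemma 4.2}
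The following estimates hold:
\begin{gather*}
|E_L(t)|\leq L^n,\qquad|E_L|\ls\e^2L^{n+4},\tag{4.4}\\
\iint a_K^{\nu-\kappa}b_K^2\ls\e^cK^{-\alpha}X_K\qquad(K\geq1),\tag{4.5}\\
\iint a_{4K}^q\min(a_1,h_K)^2\ls\e^cX_{4K}\qquad(K\geq4),\tag{4.6}\\
\|\E\|_{L^2L^{r'}}^2\ls\e^c\X.\tag{4.7}
\end{gather*}
\end{stmt}

\begin{pf}
The first part of (4.4) is Chebyshev's inequality. Sobolev's inequality for
$(a_1-\frac12L^{-n/2})_+$ and (3.3) give
$L^{-n}|E_L(t)|^{1-2/n}\ls\int_{E_{2L}(t)}b_1^2$. Hence
$|E_L(t)|\ls L^{n+2}\int_{E_{2L}(t)}b_1^2$, and the second part follows.

For $K=1$, a decomposition into level sets bounds the integral in (4.5) by
\[
C\sum_{L\gs\e^{-2/n}}L^{\nu s_0+n\kappa/2-c_0}\,Y(u)\ls\e^cX_1.
\]
Scaling gives the general case.

For (4.6), rescale the frequency $4K$ to $1$ and put $\mu=1/(4K)\leq1/16$.
As $\alpha\leq2c_0/7$, it suffices to prove
\[
\iint a_1^q\min(a_\mu,h_{1/4})^2\ls\e^c\mu^{2c_0/7}X_1.
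\]
Since $q\geq4/n$, the left side is at most
$C\sum_LL^{-2}\iint_{E_L}\min(a_\mu,h_{1/4})^2$. If $L<\mu^{-4/7}$, use (4.4)
and $a_\mu^2\ls\mu^nX_1$. These terms sum to
$O(\e^2\mu^{n-4(n+2)/7}X_1)=O(\e^2\mu^{1/7}X_1)$. If $L\geq\mu^{-4/7}$, we
claim that
\[
\min(a_\mu,h_{1/4})^2\ls W_L*|(\nabla-i\xi)u_1|^2\quad\text{for every }\xi.
\]
For $|\xi|\leq1/4$, (3.2) gives $h_{1/4}\ls b_{1,\xi}$. For $|\xi|>1/4$, the
function $u_\mu$ is obtained from $(\nabla-i\xi)u_1$ by the multiplier
$-i\chi(\eta/\mu)(\eta-\xi)/|\eta-\xi|^2$, whose kernel is $O(w_\mu)$. Hence
$a_\mu^2\ls\tilde w_\mu*|(\nabla-i\xi)u_1|^2$. This proves the claim, and so
the $L$th term is $O(L^{-c_0}X_1)$. We sum over
$L\gs\max(\mu^{-4/7},\e^{-2/n})$.

For (4.7), write $a_K^\nu b_K=a_K^{q/2}\cdot a_K^{(\nu-\kappa)/2}b_K$ and let
$1/\varrho=1/2+q/4$. Then $1\leq\varrho\leq r'$. By (4.3) and (4.5),
\[
\|w*(a_K^\nu b_K)\|_{L^2L^{r'}}\ls\|a_K^\nu b_K\|_{L^2L^\varrho}
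\ls K^{s_0+(\gamma-\alpha)/2}(\e^c\X)^{1/2},
\]
which is summable. For the first term of (3.9), use
$\|a_{16}^{q/2}\|_{L^\infty L^n}\ls1$.
\end{pf}

The next proposition says that the sources in (3.10) come from a nonnegative
pressure, up to an error that is integrable in time. Call $(\psi_0,\psi)$
{\it admissible} if it is $O(1)$ and its gradient is $O(\la x-x_0\ra^{-1})$ for
some $x_0$. Put $\beta(x,\xi)=\chi(\xi)^2(\psi_0(x)+\psi(x)\cdot\xi)$.
From now on in this section,
\[
v=u_{16},\qquad a=a_{16},\qquad b_\xi=b_{16,\xi},\qquad b=b_{16}.
\]

\begin{stmt}{Proposition 4.3}
There are a function $\Phi(t)\geq0$ with $\int\Phi\,dt\ls\e^c\X$, and
nonnegative measures $\pi_t$ on $\R^n_x\times\R^n_\xi$ with $x$-marginal
$\frac\nu{\nu+2}a^{\nu+2}dx$, such that
\[
\int a^\nu b^2dx+\int a^{-2}b_\xi^2\,d\pi_t\ls\Phi(t)\tag{4.8}
\]
and, for every admissible pair,
\[
\int(\psi_0F_0+\psi\cdot F)dx=\int\nabla_x\cdot\nabla_\xi\beta\,d\pi_t+O(\Phi(t)).\tag{4.9}
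\]
\end{stmt}

\begin{pf}
Use a smooth dyadic partition of unity in the variable $a$ to write
$\frac\nu{\nu+2}a^{\nu+2}=\sum_L\Pi_L(a)$. Here $\Pi_L\geq0$ is supported where
$16^{2/\nu}L^{-n/2}<a\ls L^{-n/2}$. The definition of $Y(u^{(16)})$ provides,
for each $L$, cubes $Q$ of side $\ell_0/16$ and minimizing frequencies
$\xi_{L,Q}(t)$. Let $\vartheta_Q\geq0$ be a partition of unity subordinate to
the cubes $3Q$, with $|\nabla\vartheta_Q|\ls L^{-9/5}$. Define
\[
\pi_t=\sum_{L,Q}\Pi_L(a)\vartheta_Q\,dx\otimes\delta_{\xi_{L,Q}},\qquad
\Phi_0(t)=\sum_{L,Q}\int_{3Q\cap\{a\in\operatorname{supp}\Pi_L\}}a^\nu b_{\xi_{L,Q}}^2dx.
\]
The left side of (4.8) is $O(\Phi_0)$, and
$\int\Phi_0\,dt\ls\sum_{L\gs\e^{-2/n}}L^{\nu s_0-c_0}X_{16}\ls\e^c\X$.

Put $z=\Psi u=\Psi v$ and $b'=b+a|x-x_0|^{-1}$. By (3.5),
$\int a^\nu b'^2\ls\Phi_0$. Freeze the coefficients of $\Psi$ at a point $x$ of
the segment $[x_1,x_2]$. By admissibility, its kernel satisfies
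\[
\Psi(x_1,x_2)=\Psi_x(x_2-x_1)+O_M\bigl(\la x_1-x_2\ra^{-M}\la x-x_0\ra^{-1}\bigr),
\]
where $\int\Psi_x(y)e^{i\xi\cdot y}dy=\beta(x,\xi)$. Since $\beta$ is real,
Lemma 3.1 gives
\[
|z|\ls a_1\ls a,\qquad|\im(v\bar z)|\ls\min(ab',aa_1).\tag{4.10}
\]
By (3.11) and Lemma 3.2, the left side of (4.9) equals
\[
2\im\int f(v)\bar z+2\sum_{K\geq16}\im\int G_K\bar z.
\]

{\it Step 1. The first term.} By (3.4) and (4.10), replacing $f(v)$ by $Vv$
makes an error $O(\Phi_0)$. Write the resulting term as
$-i\int([\Psi,V]v)\bar v$, and express $V(x_2)-V(x_1)$ as an integral along the
segment. We get $2\im\int Vv\bar z=\int\nabla V\cdot{\mathcal J}$, where
\[
{\mathcal J}(x)=-i\int_0^1\!\!\int y\,\Psi\bigl(x-\tau y,x+(1-\tau)y\bigr)
v(x+(1-\tau)y)\bar v(x-\tau y)\,dy\,d\tau.
\]
By Lemma 3.1, the product of the last two factors is
$e^{i\xi\cdot y}a^2+O(\la y\ra^{2k}ab_\xi)$. Hence, for every $\xi$,
\[
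{\mathcal J}=-a^2\nabla_\xi\beta(x,\xi)+O\bigl(ab_\xi+a^2|x-x_0|^{-1}\bigr).
\]
Now $\nabla V=a^{-2}\sum_{L,Q}\vartheta_Q\nabla\Pi_L(a)$ and
$|\nabla\Pi_L(a)|\ls a^{\nu+1}b$. Take $\xi=\xi_{L,Q}$ in each term and
integrate by parts. The result is
\[
\int\nabla_x\cdot\nabla_\xi\beta\,d\pi_t
+\sum_L\int\Pi_L(a)\sum_Q\nabla\vartheta_Q\cdot\nabla_\xi\beta(x,\xi_{L,Q})\,dx+O(\Phi_0).
\]
We have $\sum_Q\nabla\vartheta_Q=0$, and $\nabla_\xi\beta$ is Lipschitz in
$\xi$. By (3.3) and $L^{-9/5}\ls a^{2/n}$, the inner sum is
$O(a^{2/n-1}\sum_Q1_{3Q}b_{\xi_{L,Q}})$. The middle term is therefore
$O(\Phi_0+\int a^{\nu+2+4/n})$, which is $O(\Phi_0)$ by (3.5).

{\it Step 2. The high frequencies.} Let $A=a_{4K}$, $B=b_{4K}$ and $H=H_K$. Put
\[
\Gamma=\min(ab',aa_1)+a_1H,\qquad\Xi=A^{q-2}\min(Aa_1,\Gamma)^2.
\]
By (3.7) and (4.10),
\[
|\im(G_K\bar z)|\ls A^{\nu-1}B\min(Aa_1,\Gamma)
\leq K^{\alpha/2}A^{\nu-\kappa}B^2+K^{-\alpha/2}\Xi.
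\]
We claim that
\[
\Xi\ls a^qb'^2+(\log K)^4\sum_{4\leq K'\leq2K}a_{4K'}^q\min(a_1,h_{K'})^2.\tag{4.11}
\]
Let $h_{K'}$ be the largest term of $H$. Then $H\ls h_{K'}\log K$ and
$h_{K'}\ls a_{4K'}$. Note also that $\Xi\leq a_1^{2-q}\Gamma^q\ls a_1^2(a+H)^q$.
If $H\geq ca$, this is $O(H^q\min(a_1,H)^2)$. If $H<ca\leq b'$, it is
$O(a^qb'^2)$. In the remaining case $H$ and $b'$ are both less than $ca$. Then
$|u_{K''}|\gs a$ for all $4\leq K''\leq4K$, so $A\gs a$ and $a_{4K'}\gs a$.
Consequently
\[
\Xi\ls a^{q-2}\Gamma^2\ls a^qb'^2+a_{4K'}^q\min(a_1,H)^2.
\]
This proves (4.11) in all cases.

Since $a\ls1$, we have $\int a^qb'^2\ls\Phi_0$. Thus $|\im\int G_K\bar z|$ is
bounded by a function $\Phi_K(t)$ which does not depend on the admissible pair.
By (4.5) and (4.6),
$\int\Phi_K\,dt\ls\e^cK^{\gamma-\alpha/2}(\log K)^4\X$. We take
$\Phi=\Phi_0+\sum_{K\geq16}\Phi_K$.
\end{pf}

For a cube $Q$ of side $\ell\geq1$, fix a smooth $\psi_Q$ with
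$1_{20Q}\leq\psi_Q\leq1_{21Q}$ and $|\nabla\psi_Q|\ls1/\ell$.

\begin{stmt}{Corollary 4.4}
Let $\ell\geq1$, and let $Q$ range over the dyadic cubes of side $\ell$. Then
\begin{gather*}
\Bigl|\frac d{dt}\|u_1\|_2^2\Bigr|\ls\Phi,\qquad
\Bigl|\frac d{dt}\int\psi_Q|u_1|^2\Bigr|\ls\Phi+\frac{\e^2}\ell,\tag{4.12}\\
\int_0^T\sum_Q\Bigl(\int_{21Q}|u_1|^2\Bigr)\min_\xi\int_{21Q}|(\nabla-i\xi)u_1|^2\,dt
\ls\ell\X^2,\tag{4.13}\\
\sup_{x_0}\int_0^T\!\!\int_{|x-x_0|\leq\ell}|\nabla u_1|^2\ls\ell\X.\tag{4.14}
\end{gather*}
\end{stmt}

\begin{pf}
The bounds (4.12) follow at once from (3.10) and (4.9). To prove (4.13), apply
(4.9) to the last term of (3.12), for each fixed $y$. The errors add up to
$O(\X\Phi)$. The main term is the integral, against $d\pi_t(x,\xi)\,dy$, of
\[
\chi(\xi)^2\Delta\Theta(x-y)\rho(y)
+2\chi(\xi)\nabla\chi(\xi)\cdot\nabla^2\Theta(x-y)\bigl(\xi\rho(y)-j(y)\bigr).
\]
The first summand is nonnegative. This is the only place where we use
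$\lambda=1$. In the second, $|\xi|\leq2$. Lemma 3.1 gives
$\chi(\xi)a=|u_1|+O(b_\xi)$ and $|u_1||\xi-\zeta|\ls b_\xi$ at $x$. Hence
\[
\chi(\xi)a(x)\bigl(\xi\rho(y)-j(y)\bigr)
=|u_1(y)|\,\omega+O\bigl(b_\xi(x)(\rho+|j|)(y)\bigr).
\]
By (4.8) and (3.5), $\int a^{-1}b_\xi|x-y|^{-1}d\pi_t\ls\Phi$. So the remainder
contributes $O(\X\Phi)$. Next,
$|\nabla^2\Theta\,\omega|^2\leq|x-y|^{-1}\nabla^2\Theta:\Sigma$. The term with
$\omega$ is therefore at most
\[
\frac12{\mathcal M}+C\int\rho(y)\int\frac{a(x)^{2\nu+2}}{|x-y|}\,dx\,dy
\leq\frac12{\mathcal M}+C\X\Phi
\]
in absolute value. Here we used $a^\nu|x-y|^{-1}\ls a^{4/n}+|x-y|^{-2}$ and
(3.5). Integrating (3.12), we get $\int{\mathcal M}\,dt\ls\X^2$, and (3.13)
gives (4.13).

For (4.14), start from (3.14) and repeat the computation, with $\rho(y)dy$
replaced by the unit mass at $x_0$, $j(y)$ by $0$, and $\Sigma$ by $e(x)$.
\end{pf}

\begin{pf}[Proof of Theorem 4.1]
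By (4.12), it remains to show that $Y(u)\ls\e^c\X$. We apply Corollary 4.4 at
frequency $16$, that is, to $v$; we write $\Phi$ for the corresponding function.
Fix $L\gs\e^{-2/n}$ and put $E=E_L$. We shall choose $\xi(t,Q)$ with
$|\xi(t,Q)|\leq L$ so that, uniformly for $|y|\leq\ell_0$,
\[
\int_0^T\sum_{Q\in{\mathcal D}_L}\int_{E(t)\cap3Q}
|(\nabla-i\xi(t,Q))u_1(t,x-y)|^2dx\,dt\ls L^{2-3c_1/2}(\log L)\X.\tag{4.15}
\]
This is enough. Indeed $\|W_L\|_1\ls\log L$ and
$\int_{|y|>\ell_0}W_L\ls L^{-n-6}$. Hence, by (4.4) and (4.15), the $L$th term
in (4.2) is $O(L^{-c_0}\X)=O(\e^c\X)$.

If $T\leq1$, then $\xi=0$ works. Assume $T>1$. By (3.8) and (4.7),
$\|u_1(t)-u_1(t')\|_2\ls|t-t'|^{1/2}$ for $|t-t'|\leq1$. Also $a_1$ changes by
at most a bounded factor over unit spatial distances. So the unit neighbourhood
of any point of $E$ meets $E_{CL}$ in a set of measure $\gs L^{-n}$. By (4.4),
\[
E\text{ is covered by }O(L^{2n+4})\text{ unit cubes of }\R^{1+n}.\tag{4.16}
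\]

{\it Step 1. Concentrations of mass.} Call $(t,Q)$, with $Q\in{\mathcal D}_L$,
{\it massive} if $\int_{21Q}|v(t)|^2\geq L^{-1/10}$. For such a pair let
$\xi(t,Q)$ minimize $\int_{21Q}|(\nabla-i\xi)v|^2$. We have
$(\nabla-i\xi)u_1=P_1(\nabla-i\xi)v$, and by (4.4) the tails of the kernel of
$P_1$ contribute $O(\X)$. Therefore, by (4.13), the massive pairs contribute
$O(L^{1/10}\ell_0\X)=O(L^{19/10}\X)$ to (4.15).

If $(t,Q)$ is not massive, then $\int_{3Q}a_1^2\ls L^{-1/10}$, and so
$|E(t)\cap3Q|\ls L^{n-1/10}$. Let $E^\flat$ be the union of the sets
$\{t\}\times(E(t)\cap3Q)$ over these pairs. Then $E^\flat$ and its spatial
translates satisfy (2.3). It remains to treat these pairs.

{\it Step 2. Light boxes.} Let $\theta$ be a power of $2$ comparable to
$L^{-c_1/4}$, and put
\[
\eta=L^{-c_1/(8n)},\qquad R_0=L^2,\qquad R_{i+1}=R_i^{2n+3},\qquad\ell_1=R_{J+1}^2.
\]
Condition (4.1) gives $\ell_1^{2s_0}\leq\eta^{-1}$. For
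$\ell_0\leq\ell\leq\ell_1$, an {\it $\ell$-box} is a product $I\times Q$ of a
dyadic interval of length $\theta\ell$ meeting $[0,T]$ and a dyadic cube of side
$\ell$. Put $I^*=3I\cap[0,T]$. The box is {\it light} if
$\int\psi_Q|v(t)|^2<\theta$ for all $t\in I^*$, and {\it heavy} otherwise.
For a light box, H\"older's inequality gives
\[
\|V\|_{L^\infty(I^*;L^{n/2}(7Q))}\ls\theta^{\nu/2}\ell^{\nu s_0}\ls\eta.\tag{4.17}
\]
Fix a light box and $t_*\in I^*$. Let $z$ be either $u_1$ or
$(\nabla-i\xi)u_1$ with $|\xi|\leq\theta^{-1/2}$. Put
\[
d=\|z(t_*)\|_{L^2(7Q)}+\theta^{-1/2}\|\E\|_{L^2(I^*;L^{r'}(7Q))}+L^{-n-3}\X^{1/2}.
\]
We claim that
\[
\|z\|_{L^2(I^*;L^r(6Q))}\ls d,\qquad
\|z\|_{L^2((E^\flat-y)\cap(I^*\times5Q))}\ls L^{1-c_1}d.\tag{4.18}
\]
By (3.8), with $|\E'|\ls\theta^{-1/2}|\E|$,
\[
z(t)=U(t-t_*)z(t_*)-i\int_{t_*}^tU(t-\tau)(Vz+\E')d\tau.
\]
Fix an integer $m=m(n)$ with $\eta^m\ell_1\leq L^{-n-3}$, and let
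$5\leq h\leq7-1/m$. On $I^*\times hQ$ we may restrict the datum and the source
to $(h+1/m)Q$. By (2.1) and $|I^*|\leq3\theta\ell$, the pointwise error is
$O_M(\ell^{-M}\X^{1/2})$. Put $Z(h)=\|z\|_{L^2(I^*;L^r(hQ))}$. The endpoint
Strichartz estimate and (4.17) give
\[
Z(h)\ls d+\eta Z(h+1/m).
\]
Since $Z(7)\ls\ell_1\X^{1/2}$, we obtain $Z(6)\ls d$ after $m$ iterations.
Now restrict the datum and the source to $6Q$ and apply Theorem 2.1.
This proves (4.18).

{\it Step 3. Boxes contained in a heavy box.} Call the time interval $I$ of an
$\ell$-box {\it exceptional} if $3I\not\subset[0,T]$ or
$\int_{I^*}\Phi\geq c\theta$. There are $O(\theta^{-1})$ exceptional intervals
for each $\ell$. If $I\times Q$ is heavy and $I$ is not exceptional, then (4.12)
gives $\int_{21Q}|v|^2\geq\theta/2$ throughout $I$.

Consider first the heavy $\ell_0$-boxes. If the interval is not exceptional,
all pairs $(t,Q)$ in the box are massive. Otherwise we take $\xi=0$ for the
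non-massive pairs. The total contribution is $O(\ell_0\X)$.

Next consider a light $\ell_0$-box contained in some heavy box. Assign it to
the child, containing it, of the smallest such heavy box. For each $\ell$ this
gives a family of light $\ell$-boxes $I\times Q$ with heavy parents
$\hat I\times\hat Q$. We discard those for which $I\times3Q$ misses $E$. By
(4.16), $O(L^{2n+4})$ boxes remain.

If $\hat I$ is not exceptional, choose $t_*\in I$ and $\xi_*$ so that
$\int_{21\hat Q}|(\nabla-i\xi_*)v(t_*)|^2$ is minimal in $\xi_*$ and is at most
the mean of this minimum over $I$. Then $|\xi_*|\leq\theta^{-1/2}$. By (4.13),
these integrals sum to $O(\theta^{-1}(\theta\ell)^{-1}\ell\X^2)$.
If $\hat I$ is exceptional, take $\xi_*=0$ and $t_*=\inf I$. The corresponding
integrals sum to $O(\theta^{-1}\X)$.

Apply (4.18) to $z=(\nabla-i\xi_*)u_1=P_1(\nabla-i\xi_*)v$. Since $r'\leq2$,
the local norms of $\E$ are square summable by (4.7). Hence
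$\sum d^2\ls\theta^{-2}\X$. We put $\xi(t,Q_0)=\xi_*$ for the non-massive pairs
in all $\ell_0$-boxes assigned to $I\times Q$. Summing over the $O(\log L)$
values of $\ell$, we obtain the contribution
$O(L^{2-2c_1}\theta^{-2}(\log L)\X)$, as required in (4.15).

{\it Step 4. The remaining boxes.} These $\ell_0$-boxes $I_0\times Q_0$ lie in
light $\ell_1$-boxes. For them we take $\xi=0$. Let $E'$ be the part of $E$
covered by the sets $I_0\times3Q_0$. For $0\leq i\leq J$, let $\Omega_i$ be the
$R_i$-neighbourhood of $E'$ in $[0,T]\times\R^n$, and put $V_i=V1_{\Omega_i}$.
Rapidly increasing radii are used in a similar way in \cite{T2}, and the
treatment of remote sources below follows an idea in \cite{T3}.

By (4.16), $|\Omega_i|$ and $|\Omega_i(t)|$ are $O(R_{i+1})$. H\"older's
inequality then gives
$\|V_i\|_{L^\infty L^{n/2}}\ls\ell_1^{2s_0}\ls\theta^{-1}$. Moreover, the
$CR_{J+1}$-neighbourhood in $[0,T]\times\R^n$ of any point of $E'$ lies in
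$I^*\times5Q$ for some light $\ell_1$-box.

Let ${\mathcal R}g=-i\int_0^tU(t-\tau)g(\tau)d\tau$. We claim that
\[
\|V_J^{1/2}{\mathcal R}V_J^{1/2}\|_{L^2_{t,x}\to L^2_{t,x}}\ls\eta.\tag{4.19}
\]
Tile space-time by cubes of side $R_{J+1}$. For equal or adjacent cubes, use
(4.17) and the endpoint Strichartz estimate. By (2.1), the rest of the operator
has Hilbert--Schmidt norm $O(R_{J+1}^{-n/2}|\Omega_J|)=O(R_{J+1}^{-1/2})$.
This proves (4.19).

Let $1/\varrho=1/2-3/(2n)$. By (2.1), the restrictions of ${\mathcal K}$ and
$\nabla{\mathcal K}$ to $\{|(t,x)|\geq R\}$ have $L^1L^\varrho$ norm
$O(R^{-1/2})$. Since $\nu\geq3/n$, we also have
$\|Vu_1\|_{\varrho'}\leq\|V\|_{2n/3}\|u_1\|_2\ls\X^{1/2}$. Put
$u^0=U(t)\varphi_1+{\mathcal R}\E_0$. It follows that, for $0\leq i<J$,
\[
u_1=u^0+{\mathcal R}(V_{i+1}u_1)+O\bigl(R_{i+1}^{-1/2}\X^{1/2}\bigr)
\quad\text{on }\Omega_i,\tag{4.20}
\]
and likewise for the gradients. The error has $L^2(\Omega_i)$ norm
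$O(\X^{1/2})$. Also $\|u^0\|_{L^2L^r}\ls\X^{1/2}$ by (4.7). Therefore
$Z_i=\|V_i^{1/2}u_1\|_{L^2_{t,x}}$ satisfies
\[
Z_i\ls\theta^{-1/2}\X^{1/2}+\eta Z_{i+1}.
\]
The set $\Omega_J$ is covered by $O(L^{2n+4})$ sets $I^*\times5Q$ arising from
light boxes. So (4.17) and (4.18) give $Z_J\ls L^{n+3}\X^{1/2}$. By the choice
of $J$ we conclude that $Z_1\ls\theta^{-1/2}\X^{1/2}$, and hence
$\|V_1u_1\|_{L^2L^{r'}}\ls\theta^{-1}\X^{1/2}$. Finally, (4.20) with $i=0$ and
Theorem 2.1 yield
\[
\|\nabla u_1\|^2_{L^2((E^\flat-y)\cap\Omega_0)}\ls L^{2-2c_1}\theta^{-2}\X.
\]
Since $E'-y\subset\Omega_0$, this completes the proof of (4.15).
\end{pf}

\section{Proof of Theorem 1.1}

We first prove (i). By time reversal and the continuity of the $L^2$ flow, we
may take $t\geq0$ and $\varphi\in H^1$. By monotone convergence we may take
$\Lambda>0$. Let $N_0$ be comparable to $\Lambda$. For $s>0$ and any $N$,
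\[
\sum_{K\geq N}K^{-2s}\|\varphi_K\|_2^2\ \text{ is comparable to }\ \|\varphi\|_{s,N}^2.\tag{5.1}
\]
So, for $\delta$ a small multiple of $\e$, we have
$\|\varphi_N\|_2\leq\frac12\e N^{s_0}$ for all $N\geq N_0$.

Suppose that $X_N\leq\e^2N^{2s_0}$ for all $N\geq N_0$, and put
$\X_N=\sup_{K\geq N}(N/K)^\gamma X_K$. Theorem 4.1, applied to $u^{(K)}$, gives
$X_K\leq\|\varphi_K\|_2^2+C\e^c\X_K$ for $K\geq N_0$. Also
$(N/K)^\gamma\X_K\leq\X_N$ for $K\geq N$. For small $\e$ it follows that
\[
\X_N\leq2\sup_{K\geq N}(N/K)^\gamma\|\varphi_K\|_2^2\leq\tfrac12\e^2N^{2s_0}
\qquad(N\geq N_0).\tag{5.2}
\]
Taking $\xi=0$ in (4.2), we see that $N^{2s_0}Y(u^{(N)})$ is Lipschitz in $T$
with constant $C\|\nabla u\|^2_{L^\infty L^2}$, uniformly in $N$. Thus
$\sup_{N\geq N_0}N^{-2s_0}X_N$ is continuous in $T$. It is at most $\e^2/4$ at
$T=0$. Hence (5.2) holds for every $T$. Multiply its first inequality by
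$N^{-2s_0}$ and sum over $N\geq N_0$. Since $\gamma>2s_0$, (5.1) gives (1.3).

The other assertions follow from the next proposition.

\begin{stmt}{Proposition 5.1}
Let $1<p<1+4/n$, $\lambda=\pm1$ and $0<s<1/2$. Suppose that, for every $T>0$
and every family of $H^1$ data precompact in $H^{-s}$, there are numbers
$\e_N\to0$ such that the following hold on $[-T,T]$ for all large $N$,
uniformly over the family:
\begin{gather*}
\sup_t\|u(t)\|_{s,N}\leq\e_N,\qquad
\sup_{x_0}\iint_{|x-x_0|\leq1}|\nabla u_N|^2\leq N^{11/10},\tag{5.3}\\
\begin{split}
\sup_t\bigl|\|u_N(t)\|_2^2-\|\varphi_N\|_2^2\bigr|
+\|(i\partial_t+\Delta-\lambda a_{16N}^\nu)u_N\|^2_{L^2(L^{r'}+L^2)}\qquad&\\
\leq\e_N\bigl(1+N^{2s}\|\varphi\|_{s,N}^2\bigr).&
\end{split}\tag{5.4}
\end{gather*}
Then assertions {\rm(ii)} and {\rm(iii)} hold.
\end{stmt}

Let us check the hypotheses for Theorem 1.1. On a precompact family,
$\|\varphi\|_{s_0,N}\to0$ uniformly. So the argument above applies at
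frequencies $\geq N$, with $\e\to0$ as $N\to\infty$. The first part of (5.3)
follows from (1.3). The second follows from (4.14), applied to $u^{(N)}$ with
$\ell=N$, which gives the bound $CN\X_N\ls N^{1+2s_0}$. Finally, (5.2) implies
$\X_N\ls N^{2s_0}\|\varphi\|^2_{s_0,N}$, so (4.7) and (4.12) give (5.4).

\begin{pf}[Proof of Proposition 5.1]
Let $\varphi^j\in L^2$ tend to $\varphi$ in $H^{-s}$, and put
$u^j=S(t)\varphi^j$. The $L^2$ flow is continuous in Strichartz norms on bounded
intervals, so we may assume $\varphi^j\in H^1$.

(ii) By (5.3), $u^j$ is bounded in $C([-T,T];H^{-s})$, and $u^j-u^j_N\to0$ there
as $N\to\infty$, uniformly in $j$. For fixed large $N$, (5.4) shows that
$\partial_tu^j_N$ is bounded in $L^2L^2$. By the Arzel\`a--Ascoli theorem and a
diagonal argument, we may assume that every $u^j_N$ converges locally uniformly.
Then $u^j(t)$ has a weak limit $u(t)$ in $H^{-s}$. Each $u_N$ is continuous with
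values in $L^2$. Hence $u\in C(\R;H^{-s})$ and $u(0)=\varphi$.

Write $u^j_{2N}-u^j_N$ as the convolution of $N^{-1}\nabla u^j_{4N}$ with a
kernel of bounded $L^1$ norm. By (5.3), it is $O(N^{-9/20})$ in $L^2_{\rm loc}$.
It is also $O(N^{n/2+s})$ in $L^\infty$. These bounds give $O(N^{-c})$ in
$L^p_{\rm loc}$. This is clear if $p\leq2$. Otherwise $n=3$ and $p<7/3$, and
then $-9/10+(p-2)(3/2+s)<0$. Thus $u^j\to u$ in $L^p_{\rm loc}$, and $u$ solves
(1.1).

(iii) Suppose that $\varphi\in L^2$. We show that $u^j\to S(t)\varphi$ in
$C([-T,T];H^{-s})$. Choose $N=N_j\to\infty$ so slowly that
$N^s\|\varphi^j-\varphi\|_{H^{-s}}\to0$. Choose $K=K_j\to\infty$ with
$K/N\to0$. By (5.4), the squared $L^2$ norms of $u^j_K$, $u^j_N$ and $u^j_{16N}$
all tend to $\|\varphi\|_2^2$, uniformly in $t$. The three multipliers are
nonnegative and ordered. Hence the differences of these three functions tend to
$0$ in $L^\infty L^2$.

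In particular $N^{-1}\nabla u^j_{16N}\to0$ in $L^\infty L^2$. By (3.3),
$a^j_{16N}-|u^j_N|\to0$ in $L^\infty L^2$, and so
$(a^j_{16N})^\nu-|u^j_N|^\nu\to0$ in $L^\infty L^{2/\nu}$. Let
$1/\varrho=1/2+\nu/4$. Then
\[
\|Wz\|_{L^2L^\varrho}\leq\|W\|_{L^\infty L^{2/\nu}}\|z\|_{L^2L^{\varrho'}}.\tag{5.5}
\]
Since $2<\varrho'<r$, the $L^2(I;L^{\varrho'})$ norm is at most $|I|^c$ times a
Strichartz norm. We divide $[-T,T]$ into boundedly many short intervals. By
(5.4) and (5.5), $u^j_N$ is bounded in $L^2L^{\varrho'}$. Therefore it solves
(1.1) with an error tending to $0$ in $L^2(L^{r'}+L^2)$. Its initial value tends
to $\varphi$ in $L^2$. The same estimates, applied to the difference, give
$u^j_N\to S(t)\varphi$ in $L^\infty L^2$. Together with (5.3), this proves the
asserted convergence.

Let ${\mathcal G}$ be the set of points of $H^{-s}$ at which the densely defined
map $\varphi\mapsto S(\cdot)\varphi\in C([-T,T];H^{-s})$ has zero oscillation
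for every integer $T\geq1$. Oscillation is upper semicontinuous, so
${\mathcal G}$ is a $G_\delta$ set. We have just shown that it contains $L^2$.
The target spaces are complete, so the map extends continuously to
${\mathcal G}$.
\end{pf}

\section{Proof of Theorem 1.2}

As in \cite{CCT2} and \cite{KoT}, we use time intervals whose length depends on
the frequency. Let $\varphi\in H^1$ with $\|\varphi\|_{H^{-s}}\leq R$, and fix
$T$. In this section implicit constants may depend on $R$ and $T$. We write
$N^{O(s)}$ for $N^{Cs}$ with $C=C(n,p)$. Put $\delta=c_1/4$ and
$\gamma'=\frac12\delta\min(\nu,4/n-\nu)$. Let $\varrho$ be as in (5.5).

Assume that on an interval $[0,T']\subset[0,T]$ we have, for all $N\geq N_0$,
\[
\|u_N\|^2_{L^\infty L^2}\leq\|\varphi_N\|_2^2+1,\qquad
\iint a_N^\nu b_N^2\leq N^{-\gamma'}.\tag{6.1}
\]
We shall improve both bounds when $s$ is small and $N_0=N_0(R,T)$ is large.
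By (3.9), rescaled, and H\"older's inequality,
\[
\|(i\partial_t+\Delta-\lambda a_{16N}^\nu)u_N\|_{L^2L^\varrho}
\ls\sum_{K\geq N}\|a_K\|_{L^\infty L^2}^{\nu/2}K^{-\gamma'/2}
\ls N^{O(s)-\gamma'/2}.\tag{6.2}
\]
Divide $[0,T']$ into $O(N^{O(s)})$ intervals on which the potential can be
absorbed by (5.5). Using the mass bound in (6.1) on each of them, we obtain
\[
\|u_N\|_{L^2L^{\varrho'}}+\|u_N\|_{L^{2+4/n}_{t,x}}+\|P_Nf(u)\|_{L^2L^\varrho}
\ls N^{O(s)}.\tag{6.3}
\]
The potential is real. Therefore
\[
\bigl|\|u_N(t)\|_2^2-\|\varphi_N\|_2^2\bigr|\ls N^{O(s)-\gamma'/2}.\tag{6.4}
\]
The relations (3.12)--(3.14) hold with $u_N$ in place of $u_1$. By (6.3), the
sources then satisfy $\|F_0\|_{L^1_{t,x}}+N^{-1}\|F\|_{L^1_{t,x}}\ls N^{O(s)}$.
Taking $\ell=1$, so that $Q$ ranges over unit cubes, we get for either sign
\[
\begin{split}
\int\sum_Q\Bigl(\int_{21Q}|u_N|^2\Bigr)\min_\xi\int_{21Q}|(\nabla-i\xi)u_N|^2dt\qquad&\\
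+\sup_{x_0}\iint_{|x-x_0|\leq1}|\nabla u_N|^2&\ls N^{1+O(s)}.
\end{split}\tag{6.5}
\]

We now estimate $\iint a_N^\nu b_N^2$. The region $a_N\leq N^{-\delta}$
contributes $O(N^{O(s)-\nu\delta})$. By (6.3), the region $a_N\geq N^\delta$
contributes $O(N^{O(s)-(4/n-\nu)\delta})$. On the remaining set $E$ we have
$a_N^\nu\leq N^{2\delta}$.

Consider the pairs $(t,Q)$ with $\int_{21Q}|u_N(t)|^2\geq N^{-1/2}$. By (6.5),
they contribute $O(N^{O(s)-1/2})$ to $\iint b_N^2$. The tails of $\tilde w_N$
are harmless, because the minimizers satisfy $|\xi|\ls N^2$ and
$\int_{|y|>1}\tilde w_N\ls N^{n-k}$.

Let $E^\flat$ be the rest of $E$. Then $|E^\flat(t)|\ls N^{2s+2\delta}$ and
$|E^\flat(t)\cap Q|\ls N^{2\delta-1/2}$. After parabolic dilation by $N$, this
set satisfies (2.3) with $L=N^{1+2(s+\delta)/n}$. Apply Theorem 2.1 to all its
spatial translates and use (6.3). We obtain
\[
\iint_{E^\flat}b_{N,0}^2\ls N^{-2}L^{2-2c_1}N^{O(s)}\ls N^{O(s)+2\delta-2c_1}.
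\]
Altogether $\iint a_N^\nu b_N^2\ls N^{O(s)-2\gamma'}$.

This bound and (6.4) improve (6.1) if $s<s_1(n,p)$ and $N_0$ is large. The
continuity argument is justified, uniformly in $N$, because $u\in C(\R;H^1)$ and
\[
\int_I\!\int a_N^\nu b_N^2\ls N^{-2}\|\varphi\|_2^\nu\|\nabla u\|^2_{L^2(I;L^{\varrho'})}.
\]
Hence (6.1)--(6.5) hold on $[0,T]$, and likewise on $[-T,0]$. By (5.1),
\[
\sup_{|t|\leq T}\|u(t)\|^2_{s,N}\ls_s\|\varphi\|^2_{s,N}+N^{-2s}\qquad(N\geq N_0).
\]
With $N=N_0$ this is the asserted a priori bound, and it extends to $L^2$ data
by approximation. Together with (6.2), (6.4) and (6.5), it also gives (5.3) and
(5.4). Proposition 5.1 completes the proof.\hfill$\Box$

\section{Proof of Theorem 1.3}

We create a zero mode by resonance, as Carles, Dumas and Sparber \cite{CDS} did
for odd integer powers. Here the interacting waves are three long collinear beams.
Write $x=(x_1,x')$. For small $\e>0$ put
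\[
\Omega(y,\tau)=e^{i(y-\tau)}+\e e^{i(2y-4\tau)}+\e e^{i(3y-9\tau)}=e^{i(y-\tau)}(1+z).
\]
Then $f(\Omega)=e^{i(y-\tau)}(1+z)^{1+\nu/2}(1+\bar z)^{\nu/2}$. Expand this in
powers of $\e$. A monomial with net powers $m_2$ of $e^{i(y-3\tau)}$ and $m_3$
of $e^{i(2y-8\tau)}$ is constant exactly when $1+m_2+2m_3=0$ and
$1+3m_2+8m_3=0$. This means $m_2=-3$ and $m_3=1$. The mean of $f(\Omega)$ over
the torus is therefore
\[
\mathfrak m=\Bigl(1+\frac\nu2\Bigr)\binom{\nu/2}{3}\e^4+O(\e^5).
\]
Since $0<\nu/2<1$, we can fix $\e$ so that $\mathfrak m\neq0$.

Fix $\phi\neq0$ with $\hat\phi\in C_0^\infty$. For small $\delta>0$ and large
$N$, define $A$ by $A^pN^{1/2}=\delta$, and put
\[
\varphi(x)=A\,\phi(x_1/N,x')\,\Omega(Nx_1,0).
\]
Its frequencies are comparable to $N$. Hence
$\|\varphi\|_{s,0}\ls AN^{1/2-s}\ls N^{(p-1)/(2p)-s}$, which tends to $0$.

Let $v=e^{it\Delta}\varphi$ and $g=e^{it\Delta}[N^{-1/2}\phi(x_1/N,x')]$. By the
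Galilean formula, for $0\leq t\leq1$,
\[
v=A\bigl(\phi(x_1/N,x')\Omega(Nx_1,N^2t)+O(t)\bigr),\qquad
g=N^{-1/2}\bigl(\phi(x_1/N,x')+O(t)\bigr).
\]
The errors decay rapidly in $(x_1/N,x')$, uniformly in $N$. Averaging the
periodic factor, we find as $N\to\infty$
\[
\int_0^{t_0}\!\!\int f(v)\bar g\,dx\,dt
=\delta t_0\bigl(\mathfrak m\|\phi\|_{p+1}^{p+1}+O(t_0)+o(1)\bigr).
\]
Fix $t_0$ so small that this has modulus at least $c\delta$ for large $N$, with
$c$ independent of $\delta$.

Let $u=S(t)\varphi$. On $[0,1]$ we have $\|f(v)\|_{L^1L^2}\ls\delta$ and
$|f(u)-f(v)|\ls A^\nu|u-v|+|u-v|^p$. The Strichartz estimates, (5.5) and a
continuity argument give
\[
\|u-v\|_{L^\infty L^2\cap L^2L^{\varrho'}}\ls\delta,\qquad
\|f(u)-f(v)\|_{L^1L^2+L^2L^\varrho}\ls A^\nu\delta+\delta^p.
\]
For large $N$, $v$ and $g$ have disjoint Fourier supports. Duhamel's formula
thus yields
\[
\Bigl|\int u(t_0)\bar g(t_0)\,dx\Bigr|\geq c\delta-C(A^\nu\delta+\delta^p).
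\]
Fix $\delta$ small and let $N\to\infty$, so that $A\to0$. Since
$\|g(t_0)\|_{H^s}$ is bounded, $\|u(t_0)\|_{H^{-s}}$ stays away from zero.
\hfill$\Box$

\end{document}
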